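\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{a4wide}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}

\begin{document}

\title{An Elementary Proof of the Shock Profile Dichotomy\\
in the Bemfica-Disconzi-Noronha Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives an elementary proof of Freist\"uhler's theorem that in the
Bemfica-Disconzi-Noronha model of viscous pure radiation, (i) weak shock waves have
continuous profiles, while (ii) under strict causality some shock waves have none.
In suitable variables the Rankine-Hugoniot conditions describe the intersection of a line
and a hyperbola. Weak profiles are trapped in an explicit lens, and strong ones are ruled out
by the monotonicity of a potential. No invariant manifold theory is needed.
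An appendix shows that a reversed inequality in the original wording of the theorem
has to be corrected.
\end{abstract}

\section{Introduction}
Bemfica, Disconzi, and Noronha \cite{BDN} describe the viscous pure radiation fluid by
equations which, in the notation of \cite{F21}, read
\begin{equation}\label{pde}
\partial_\beta\big(T^{\alpha\beta}-B^{\alpha\beta\gamma\delta}\partial_\delta\psi_\gamma\big)=0,
\qquad
T^{\alpha\beta}=\frac{\partial(p\psi^\alpha)}{\partial\psi_\beta}
=\frac43\theta^4u^\alpha u^\beta+p\,g^{\alpha\beta}.
\end{equation}
Here $\theta$ is the temperature, $p=\theta^4/3$ the pressure, $u^\alpha$ the four-velocity,
and $\psi^\alpha=u^\alpha/\theta$. The metric has signature $(-+++)$, and with
$\Pi^{\alpha\beta}=g^{\alpha\beta}+u^\alpha u^\beta$,
\begin{equation}\label{B}
\begin{aligned}
B^{\alpha\beta\gamma\delta}={}&
\eta\big(\Pi^{\alpha\gamma}\Pi^{\beta\delta}+\Pi^{\alpha\delta}\Pi^{\beta\gamma}
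-\tfrac23\Pi^{\alpha\beta}\Pi^{\gamma\delta}\big)
-\mu(3u^\alpha u^\beta+\Pi^{\alpha\beta})(3u^\gamma u^\delta+\Pi^{\gamma\delta})\\
&-\nu(u^\alpha{\Pi^\beta}_\epsilon+u^\beta{\Pi^\alpha}_\epsilon)
(u^\gamma\Pi^{\delta\epsilon}+u^\delta\Pi^{\gamma\epsilon}).
\end{aligned}
\end{equation}
This `BDN model' is \emph{strictly causal} if the viscosity $\eta$ and the coefficients
$\mu,\nu$ satisfy
\begin{equation}\label{strict}
\mu\ge\frac43\eta\quad\text{and}\quad
\nu>\nu_*:=\left(\frac1{3\eta}-\frac1{9\mu}\right)^{-1}.
\end{equation}

Consider a Lax shock of the Euler equations $\partial_\beta T^{\alpha\beta}=0$, with constant
states $\psi_-$ for $x^\beta\xi_\beta<0$ and $\psi_+$ for $x^\beta\xi_\beta>0$.
A \emph{dissipation profile} of this shock is a $C^1$ solution on $\R$ of
\begin{equation}\label{prof}
\xi_\beta\xi_\delta B^{\alpha\beta\gamma\delta}(\psi)\psi_\gamma'
=\xi_\beta T^{\alpha\beta}(\psi)-q^\alpha,\qquad \psi(\pm\infty)=\psi_\pm,
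\end{equation}
where $q^\alpha:=\xi_\beta T^{\alpha\beta}(\psi_\pm)$. We measure the amplitude of the shock
by $|\log(\theta_+/\theta_-)|$. Our purpose is a short, self-contained proof of the following
result of Freist\"uhler \cite{F21}.

\begin{theo}
Let $\eta,\mu,\nu>0$.\\
(i) All Lax shocks of sufficiently small amplitude have a dissipation profile.\\
(ii) If \eqref{strict} holds, or more generally if
\begin{equation}\label{sub}
\frac1\nu+\frac1{9\mu}<\frac1{3\eta},
\end{equation}
then no Lax shock of sufficiently large amplitude has a dissipation profile.
\end{theo}

In the arXiv version of \cite{F21}, and again in \cite{FT}, the second inequality of
\eqref{strict} appears as $\nu<\nu_*$. This is a misprint. The proof in \cite{F21} assumes
$\nu>\nu_*$, which is also the direction required in \cite{BDN}. We show in the appendix
that Assertion (ii) would be false with $\nu<\nu_*$.

The proof of (i) in \cite{F21} follows Majda and Pego \cite{MP}: it finds the orbit on a center
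manifold and appeals to the reduced equation for its orientation. Assertion (ii) is obtained
there from the spectrum of the linearization at $\psi_-$. Below, (i) comes from a trapping
region whose invariance is checked by one evaluation at the sonic point, and (ii) from the
definiteness of two quadratic forms. The argument also shows that the velocity is monotone
along the weak profiles, and that in (ii) even profiles with transverse velocity are impossible.

Trapping regions for shock layers go back to Gilbarg \cite{Gi}. The potential $L$ used for (ii)
is Godunov's \cite{Go}. Freist\"uhler and Temple \cite{FT} use it, and its local minimum at
$\psi_-$, to prove \emph{existence} in a model with positive definite dissipation.
That a reversed sign of this kind excludes fast shocks is the idea of Boillat and Ruggeri's
theorem on balance laws \cite{BR}. For further work on profiles in the BDN model, see
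\cite{PP,P1,P2}.

Section 2 introduces the variables and lists the ideal shocks, Section 3 proves Theorem 1,
and the appendix deals with the direction of the causality inequality.

\section{Rankine-Hugoniot conditions in symmetric form}
The normal $\xi$ of a Lax shock is spacelike, and the fluid crosses the front. Since
$q^\alpha=\frac43\theta^4(u^\beta\xi_\beta)u^\alpha+p\xi^\alpha$ on either side, both
four-velocities lie in the plane spanned by $q$ and $\xi$. After a Lorentz transformation and
possibly a reflection, we thus have
$$
\xi=(0,1,0,0),\qquad q=(q^0,q^1,0,0),\qquad q^0>0,\qquad \psi_\pm^2=\psi_\pm^3=0 .
$$
Call a state \emph{planar} if $\psi^2=\psi^3=0$. For such states we use the orthonormal pair
$$
(u^\alpha)=u^0(1,w,0,0),\qquad (N^\alpha)=u^0(w,1,0,0),\qquad u^0=(1-w^2)^{-1/2},
$$
and set
$$
n=\frac{\theta^4+q^1}{3q^0},\qquad \kappa=\frac{4q^1}{3q^0}.
$$
As $\theta^4=3q^0(n-\kappa/4)$, the pairs $(w,n)$ with $|w|<1$, $n>\kappa/4$ are coordinates
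for the planar states. From $T^{\alpha1}=pu^0(3wu^\alpha+N^\alpha)$ and
$q^\alpha=u^0[(q^0-q^1w)u^\alpha+(q^1-q^0w)N^\alpha]$ we get
\begin{equation}\label{ef}
T^{\alpha1}-q^\alpha=q^0u^0(e\,u^\alpha+fN^\alpha)
\quad\text{with}\quad e=3wn-1,\quad f=w+n-\kappa .
\end{equation}
Let $c=1/\sqrt3$ denote the speed of sound. The relation $w_-w_+=c^2$ in the next lemma is
classical \cite[\S135]{LL}.

\begin{lemma}
The Lax shocks, normalized as above, are parametrized by $q^0>0$ and $w_-\in(c,1)$.
With $w_+=1/(3w_-)$, one has $\kappa=w_-+w_+$, and $\psi_-,\psi_+$ have the coordinates
$$
P_-=(w_-,w_+),\qquad P_+=(w_+,w_-).
$$
The amplitude increases from $0$ to $\infty$ as $w_-$ runs from $c$ to $1$.
\end{lemma}
\begin{proof}
The jump conditions $e=f=0$ fix the product $wn=1/3$ and the sum $w+n=\kappa$, so two
different solutions arise from each other by exchanging $w$ and $n$. Both velocities are
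positive because $q^0>0$. Hence one is supersonic and the other subsonic, and Lax's condition
says that the supersonic one is upstream. Conversely, any $w_-\in(c,1)$ gives $3w_+>1>w_-$.
Thus $w_+>\kappa/4$, and both points are states. Finally,
$\theta_+^4/\theta_-^4=(9w_-^2-1)/(3-3w_-^2)$.
\end{proof}

\section{Existence and non-existence of profiles}
Put $\tilde\eta=\frac43\eta$. At a planar state, describe a covector $X$ by
$a=u^\alpha X_\alpha$, $b=N^\alpha X_\alpha$, and $X_\perp=(X_2,X_3)$. Then
$\Pi^{\alpha\gamma}X_\alpha X_\gamma=b^2+|X_\perp|^2$, $\Pi^{\alpha1}X_\alpha=u^0b$, and
$\Pi^{11}=(u^0)^2$. So by \eqref{B}, the symmetric matrix $B^{\alpha1\gamma1}$ has the
quadratic form
\begin{equation}\label{form}
B^{\alpha1\gamma1}X_\alpha X_\gamma
=(u^0)^2\big[\tilde\eta b^2-\mu(3wa+b)^2-\nu(a+wb)^2+(\eta-\nu w^2)|X_\perp|^2\big].
\end{equation}
The $(a,b)$ part of the bracket has the matrix
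$$
M=-\begin{pmatrix}9\mu w^2+\nu&(3\mu+\nu)w\\(3\mu+\nu)w&\mu+\nu w^2-\tilde\eta\end{pmatrix},
\qquad
D(w):=-\det M=\tilde\eta(9\mu w^2+\nu)-\mu\nu(1-3w^2)^2 .
$$
For a curve $\psi(x)$ of planar states, $X=\psi'$ has $a=\theta'/\theta^2$ and
$b=w'/((1-w^2)\theta)$, while $n'=(4n-\kappa)\theta'/\theta$. By \eqref{ef} and \eqref{form},
the profile equation is $u^0M(a,b)^\top=q^0(e,f)^\top$. Where $D>0$, Cramer's rule and the
change of variable $dt=q^0\theta\,dx/(u^0D)$ turn it into the polynomial system
\begin{equation}\label{ode}
\begin{aligned}
\dot w&=(1-w^2)(3\mu wH+\nu G),\\
\dot n&=-(4n-\kappa)(\tilde\eta e+\mu H+\nu wG),
\end{aligned}
\qquad\text{with}\quad H=3wf-e,\quad G=f-we .
\end{equation}
On a compact set of states with $D>0$, the factor $dt/dx$ lies between positive constants.
An orbit of \eqref{ode} from $P_-$ to $P_+$ in such a set is therefore a profile.
We find the orbit by a standard topological argument (cf.\ \cite{C}).

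\begin{lemma}
Let $K$ be a compact, connected, forward invariant set for \eqref{ode} that contains $P_\pm$.
Suppose that a continuous function $V$ with $V(P_-)>V(P_+)$ strictly decreases along all
solutions in $K\setminus\{P_-,P_+\}$. Then $K$ contains an orbit from $P_-$ to $P_+$.
\end{lemma}
\begin{proof}
Fix $\ell$ strictly between $V(P_+)$ and $V(P_-)$. The images of $K$ under the flow at times
$t\ge0$ are nested, compact, and connected, and they contain the rest points $P_\pm$. Each of
them thus meets $\{V=\ell\}$, and by compactness some point with $V=\ell$ belongs to all of them.
The orbit of this point stays in $K$ for all $t\in\R$. Its $\alpha$- and $\omega$-limit sets
are nonempty and invariant, and $V$ is constant on each, with a value above $\ell$ on the
first and below $\ell$ on the second. So they are $\{P_-\}$ and $\{P_+\}$.
\end{proof}

\begin{proof}[Proof of Assertion (i) of Theorem 1]
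Let
$$
K=\{(w,n):\ w>1/3,\ \ f\le0,\ \ e\ge f\}.
$$
Since $3(e-f)=(3w-1)(3n-1)-(3w_+-1)(3w_--1)$, this is the compact convex lens between a
hyperbolic arc from $P_+$ to $P_-$ and its chord. It lies in the square $[w_+,w_-]^2$, which
consists of states and shrinks to the point $(c,c)$ as $w_-\to c$. In $K\setminus\{P_\pm\}$,
$$
H=(3w-1)f-(e-f)<0\quad\text{and}\quad G=(1-w)f-w(e-f)<0,
$$
and hence $\dot w<0$.

To see that $K$ is forward invariant, use \eqref{ode} to write
$$
\dot f=\dot w+\dot n=A_1e+A_2f,\qquad
\dot e-\dot f=(3n-1)\dot w+(3w-1)\dot n=C_1e+C_2f,
$$
where the coefficients $A_i,C_i$ are polynomials in $(w,n,\kappa)$. If we evaluate these
coefficients at the sonic point $(w,n,\kappa)=(c,c,2c)$, the first linear form becomes
\begin{equation}\label{key}
\tfrac23(3\mu cH+\nu G)-2c(\tilde\eta e+\mu H+\nu cG)=-2c\tilde\eta\,e,
\end{equation}
and the second is $3c-1>0$ times the first. Thus
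$$
A_1<0,\qquad C_1+C_2<0,\qquad D>0
$$
at the sonic point. By continuity, these inequalities hold on all of $K$ once $w_-$ is close
to $c$. On the open chord, $f=0<e$ then gives $\dot f<0$. On the open arc, $e=f<0$ gives
$\dot e-\dot f>0$. The vector field thus points strictly into $K$ except at the two corners,
which are rest points. Lemma 2 with $V=w$ now yields the profile.
\end{proof}

\begin{proof}[Proof of Assertion (ii) of Theorem 1]
Here we allow all four components of $\psi$ to vary. By \eqref{pde}, the function
$L(\psi)=p\psi^1-q^\alpha\psi_\alpha$ has the gradient $T^{\alpha1}-q^\alpha$. Hence $\psi_-$
is a critical point of $L$, and along any profile
\begin{equation}\label{Lprime}
L(\psi)'=B^{\alpha1\gamma1}(\psi)\psi_\alpha'\psi_\gamma' .
\end{equation}
Differentiating $T^{\alpha1}=\frac43\theta^6\psi^\alpha\psi^1+\frac13\theta^4g^{\alpha1}$ by
means of $\partial\theta/\partial\psi_\gamma=\theta^3\psi^\gamma$, we find that the Hessian of
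$L$ at a planar state is the form
$$
\tfrac43\theta^5\big[6u^1a^2+u^1X^\alpha X_\alpha+2aX_1\big]
=\tfrac43\theta^5u^0\big[3wa^2+2ab+wb^2+w|X_\perp|^2\big].
$$
It is positive definite for $w>c$, so $\psi_-$ is a strict local minimum of $L$.

Condition \eqref{sub} is equivalent to $D(1)<0$, and it implies $\nu>3\eta$. For all $w_-$
close to $1$ we therefore have $\det M(w_-)>0$ and $\eta-\nu w_-^2<0$. As $M_{11}<0$, the form
\eqref{form} is then negative definite at $\psi_-$.

Take a closed ball around $\psi_-$, so small that it excludes $\psi_+$, that
$B^{\alpha1\gamma1}$ is negative definite on it, and that $L>L(\psi_-)$ on its boundary.
A profile would reach this boundary at a first point $x_0$. But by \eqref{Lprime}, $L(\psi(x))$
does not increase on $(-\infty,x_0]$, so $L(\psi(x_0))\le L(\psi_-)$. This is a contradiction.
\end{proof}

{\bf Remark 1.} The cancellation of $\mu$ and $\nu$ in \eqref{key} is the reason why (i)
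needs no restriction on these coefficients.

{\bf Remark 2.} The proof of (ii) applies whenever $D(w_-)<0$. In the strictly causal case,
this means that the upstream flow outruns the fastest signal of the dissipation operator
(see the appendix). This is the threshold observed by Pandya and Pretorius \cite{PP}.

\appendix
\section{The direction of the causality inequality}
Nothing in this appendix is needed for Theorem 1. A front $x^1=\text{const}$ is characteristic
for the dissipation operator exactly when $B^{\alpha1\gamma1}$ is singular. By \eqref{form},
the characteristic speeds relative to the fluid are thus given by $D(w)=0$ and $w^2=\eta/\nu$.
For $\mu\ge\tilde\eta$, $D$ is a concave quadratic in $w^2$ with $D(0)\le0<D(c)$. Hence all
speeds are real, and they are all subluminal if and only if $D(1)<0$, that is, $\nu>\nu_*$.

The following example has $\mu=\frac43\eta$ and $\nu<\nu_*=3$. It shows that Assertion (ii)
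fails if the inequality is reversed.

\begin{prop}
For $(\eta,\mu,\nu)=(\frac34,1,\frac1{50})$, every Lax shock has a dissipation profile.
\end{prop}
\begin{proof}
Now $D=w^2(9+6\nu-9\nu w^2)>0$ for $0<w<1$, and \eqref{ode} reads
$$
\dot w=(1-w^2)(3wH+\nu G),\qquad \dot n=-(4n-\kappa)\,w\,(3f+\nu G).
$$
With $d=w_--w_+<2/3$, $y=w-w_+$, and $z=n-w_-$, one has $f=y+z$, $H=3y(y-d)$, and
\begin{equation}\label{G}
G=(1-3w^2)z-3w_-y^2=(1-3w^2)(z+d)-3w_+(y-d)^2 .
\end{equation}
We apply Lemma 2 to
$$
K=\{-d/3\le y\le d,\ |z|\le d\},\qquad V=\max\{3|y|,|z|\},
$$
for which $V(P_-)=3d$ and $V(P_+)=0$. On $K$ we have $1/9<w<1$ and $n>\kappa/4$. Since
$w_+<c<w_++d/2$, also $|w-c|\le d$. Thus $|1-3w^2|\le6d$, and $|G|\le7dV$ by \eqref{G}.
Consider a point of $K\setminus\{P_\pm\}$.

(a) If $V=3|y|$, then $y\dot w<0$. Indeed, for $y\le d/2$ we have $yH<0$ and
$|3wH|\ge dV/6>\nu|G|$. For $y>d/2$ we have $H\le0$ and $w>c$, so that $G<0$ by the second
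formula in \eqref{G}.

(b) If $V=|z|$, then $z\dot n<0$, because $zf>0$ and $3|f|\ge2V>\nu|G|$.

So $V$ strictly decreases along solutions in $K\setminus\{P_\pm\}$. It remains to check that,
except at the corner $P_-$, the vector field points strictly into $K$. On the sides $y=-d/3$
and $y=d$, this is (a). On $z=d$, we have $3f\ge2d>21\nu d^2\ge\nu|G|$, so $\dot n<0$.
On $z=-d$, we have $f<0$ and $G\le0$, so $\dot n>0$.
\end{proof}

\end{document}
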